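\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\Def}[1]{\textbf{#1}}

\begin{document}

\title{Godbersen-Type Inequalities for Randomly Centered Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp inequality for mixed volumes of bodies built from a convex
body and its reflection in a uniformly distributed point. Each body is
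prescribed by a planar anti-blocking set, and simplices are the only
non-trivial maximizers. Segments give Godbersen's inequality for all convex
bodies. Triangles give the conjecture of F\'ary and R\'edei up to a factor
$3/2$, and its unbalanced version up to a factor $2$, where the earlier bounds
lose a factor of order $\sqrt n$.

The proofs are based on a decomposition of the product of two polyhedral cones
and on an inequality for the flux through its walls.
\end{abstract}

\section{Introduction and results}\label{sec:intro}

A non-empty compact convex set $M\subset\RR_+^2$ is \Def{anti-blocking} if
$[0,\alpha]\times[0,\beta]\subseteq M$ whenever $(\alpha,\beta)\in M$. Every
such set defines an addition of compact convex sets $A,B\subset\RR^n$
containing the origin, the \Def{$M$-sum}
\[
 A\oplus_M B \ := \ \bigcup_{(\alpha,\beta)\in M}(\alpha A+\beta B).
\]
It is convex, with support function $h_M(h_A,h_B)$; see~\cite{GHW}. The unit
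segments on the two axes give $A$ and $B$, the unit square gives $A+B$, and
quarters of $\ell_q$-discs give Firey's $L_p$-sums. The triangle with vertices
$0,(p,0),(0,q)$ gives the \Def{join} $pA\vee qB:=\conv(pA\cup qB)$.

Throughout, $n\ge2$, $N:=n+1$, and convex bodies in $\RR^n$ have non-empty
interior. We write $V$ for the mixed volume and $K[j]$ for $j$ copies of $K$;
our general reference is~\cite{Schneider}. We study the $M$-sums of a convex
body with its reflection, taken with respect to a center $z\in K$:
\[
 D_M(K,z) \ := \ (K-z)\oplus_M(z-K).
\]

\subsection{Godbersen's inequality}
In 1938 Godbersen~\cite{Godbersen} conjectured that
\begin{equation}\label{eq:god}
 V(K[j],-K[n-j]) \ \le \ \binom nj\vol(K),
\end{equation}
with equality for $0<j<n$ only if $K$ is a simplex. This refines the
difference body inequality of Rogers and Shephard~\cite{RS57}.
Artstein-Avidan, Sadovsky and Sanyal~\cite{ASS} proved the conjecture for
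anti-blocking bodies in $\RR^n$, and Sadovsky~\cite{Sadovsky} for locally
anti-blocking bodies. Recently Kotrbat\'y and Mouamine~\cite{KM}
proved~\eqref{eq:god} for all convex bodies. The equality case, along with a
higher-order version, was settled by Friedland, Putterman and
Szusterman~\cite{FPS} and by Fry\v s, Kotrbat\'y, Mouamine and
Wang~\cite{FKMW}.

Our main result extends~\eqref{eq:god} from $K$ and $-K$ to arbitrary $M$-sums
of the two.

\begin{thm}\label{thm:main}
Let $M_1,\dots,M_n\subset\RR_+^2$ be anti-blocking. For a convex body
$K\subset\RR^n$ put
\[
 \cV(K) \ := \ \frac1{\vol(K)^2}\int_K
 V\big(D_{M_1}(K,z),\dots,D_{M_n}(K,z)\big)\,dz .
\]
Then $\cV(K)\le\cV(S)$, where $S$ is an $n$-simplex. If no $M_i$ equals
$\{0\}$ and $\bigcup_iM_i$ is not contained in a coordinate axis, then
equality holds if and only if $K$ is a simplex.
\end{thm}

If $j$ of the $M_i$ are unit segments on the first axis and the others are
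unit segments on the second, the integrand is constant and we
recover~\eqref{eq:god}. The proof of the inequality does not
use~\eqref{eq:god}. For the equality case we do use the characterization
from~\cite{FPS,FKMW}.

\subsection{The F\'ary--R\'edei conjecture}
The smallest convex body that contains $K$ and is symmetric about $z$ is
$K\vee(2z-K)$. In 1950, F\'ary and R\'edei~\cite{FR} conjectured that
\begin{equation}\label{eq:FR}
 \min_z\vol\big(K\vee(2z-K)\big) \ \le \ \binom n{\lfloor n/2\rfloor}\vol(K),
\end{equation}
and showed that equality holds for simplices. The following more general
statement implies both \eqref{eq:FR} and~\eqref{eq:god}.

\begin{conj}[Artstein-Avidan, Einhorn, Florentin, Ostrover~\cite{AEFO}]
\label{conj}
For every convex body $K\subset\RR^n$ and $\lambda\in[0,1]$ there is $z\in K$
such that
\[
 \vol\big((1-\lambda)(K-z)\vee\lambda(z-K)\big) \ \le \ d_n(\lambda)\vol(K),
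 \qquad d_n(\lambda):=\max_{0\le k\le n}\binom nk(1-\lambda)^k\lambda^{n-k}.
\]
\end{conj}

The constant $d_n(\lambda)$ is the value for a simplex with $z$ its centroid.
The conjecture is known in the plane~\cite{AEFO}; see~\cite{FK} for a recent
discussion. In general dimension, the best bounds we know of have $2^n$ in
place of the binomial coefficient in~\eqref{eq:FR} (Rogers and
Shephard~\cite{RS58}) and $1$ in place of $d_n(\lambda)$~\cite{AEFO}. For
fixed $0<\lambda<1$ these exceed the conjectured values by a factor of order
$\sqrt n$. They hold for every $z\in K$ and are attained at a vertex of a
simplex, so any improvement has to use the choice of the center.
Theorem~\ref{thm:main} gives the exact answer for a random center.

\begin{thm}\label{thm:mean}
Every convex body $K\subset\RR^n$ satisfies
\[
 \frac1{\vol(K)}\int_K\vol\big(K\vee(2z-K)\big)\,dz
 \ \le \ \frac1{2^n}\binom{2n+1}n\vol(K),
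\]
with equality if and only if $K$ is a simplex.
\end{thm}

The volume of the join is a convex function of $z$, so its value at the
centroid is at most its mean. This leads to the following.

\begin{thm}\label{thm:near}
Let $K\subset\RR^n$ be a convex body with centroid at the origin. Then
\[
 \vol(K\vee-K) \ \le \ \frac32\binom n{\lfloor n/2\rfloor}\vol(K),
\]
and for every $\lambda\in[0,1]$
\[
 \vol\big((1-\lambda)K\vee-\lambda K\big) \ \le \ 2\,d_n(\lambda)\vol(K).
\]
The factors $3/2$ and $2$ may be replaced by $\sqrt2+o(1)$ as $n\to\infty$
and as $n\lambda(1-\lambda)\to\infty$, respectively.
\end{thm}

Thus, in the worst case, the smallest centrally symmetric convex body
containing $K$ has volume of exact order $2^n\vol(K)/\sqrt n$. We do not
prove Conjecture~\ref{conj} or~\eqref{eq:FR} with the sharp constant; see
Remark~\ref{rem:gap}.

\subsection{Two bodies and decompositions}
The inequality of Theorem~\ref{thm:main} is the case $K=L$ of the next result.

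\begin{thm}\label{thm:two}
With $M_1,\dots,M_n$ and $\cV(S)$ as in Theorem~\ref{thm:main}, all convex
bodies $K,L\subset\RR^n$ satisfy
\[
 \int_{K\cap L}V\big((K-z)\oplus_{M_1}(z-L),\dots,(K-z)\oplus_{M_n}(z-L)\big)
 \,dz \ \le \ \cV(S)\,\vol(K)\vol(L).
\]
\end{thm}

Section~\ref{sec:sums} reduces this to joins. In Section~\ref{sec:decomp} we
decompose the product of the cones over $K$ and $L$ into products of three
faces, by means of the map $(Z,x,y)\mapsto(Z+x,Z+y)$. This map underlies the
arguments of Rogers and Shephard~\cite{RS57,RS58} and the diagonal embedding
of~\cite{KM}. The decomposition is a coherent subdivision in the sense of
Billera and Sturmfels~\cite{BS}, and it takes over the role that the
dissection of $K-K$ into products plays in~\cite{ASS}. The new ingredient is
Proposition~\ref{prop:flux}, which compares cells of consecutive levels. In
Section~\ref{sec:god} we iterate it, with test functions supplied by Stein's
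method for the Beta distribution~\cite{GR}. Section~\ref{sec:FR} contains the
proofs of Theorems~\ref{thm:mean} and~\ref{thm:near}.

\section{Anti-blocking sums and joins}\label{sec:sums}

\subsection{Reduction to triangles}
\begin{lem}\label{lem:triangles}
For every anti-blocking $M\subset\RR_+^2$ there is a finite measure
$\nu_M\ge0$ on $[0,1]$ such that
\[
 h_M(s,t) \ = \ \int_0^1\max\{(1-\lambda)s,\lambda t\}\,d\nu_M(\lambda)
 \qquad\text{for all } s,t\ge0 .
\]
\end{lem}
\begin{proof}
If $M$ is a polygon, follow its outer boundary from the first axis to the
second, and let $(-p_i,q_i)$ be the edge vectors. Then $M$ is the Minkowski
sum of the possibly degenerate triangles $\conv\{0,(p_i,0),(0,q_i)\}$, which
gives the formula. The total mass of $\nu_M$ is $h_M(1,0)+h_M(0,1)$, so the
general case follows by approximation and weak compactness.
\end{proof}

Hence $A\oplus_MB$ is the Minkowski integral of the joins
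$(1-\lambda)A\vee\lambda B$ with respect to $\nu_M$.

\subsection{Mixed volumes of joins}
Let $(p_j,q_j)\in\RR_+^2\setminus\{0\}$, $j=1,\dots,n$, be ordered so that
$p_1/q_1\ge\dots\ge p_n/q_n$ in $[0,\infty]$. For $z\in K\cap L$ set
\[
 R_j(z) \ := \ p_j(K-z)\vee q_j(z-L), \qquad\text{and let}\qquad
 w_b \ := \ p_1\cdots p_b\,q_{b+1}\cdots q_n
\]
for $0\le b\le n$, with $w_b:=0$ for all other integers $b$. The non-negative
sequence $w$ is \Def{log-concave}: its support is an interval and
$w_b^2\ge w_{b-1}w_{b+1}$. For $1\le b\le n$ we abbreviate the mixed area
measure $S(K[b-1],-L[n-b],\cdot)$ by $S_b$. We write $s_+:=\max\{s,0\}$.

\begin{lem}\label{lem:telescope}
If $K$ and $L$ are polytopes and $z\in K\cap L$, then
\[
 V(R_1(z),\dots,R_n(z)) \ = \ w_n\vol(K)+\sum_{b=1}^n\frac1n
 \int_{S^{n-1}}\big(w_{b-1}h_{z-L}-w_bh_{K-z}\big)_+\,dS_b .
\]
\end{lem}
\begin{proof}
Put $P_j=p_j(K-z)$, $Q_j=q_j(z-L)$ and $R_j=R_j(z)$. Replacing $R_j$ by $P_j$
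one at a time gives
\[
 V(R_1,\dots,R_n)-V(P_1,\dots,P_n)=\sum_{b=1}^n\frac1n\int(h_{Q_b}-h_{P_b})_+
 \,dS(P_1,\dots,P_{b-1},R_{b+1},\dots,R_n,\cdot).
\]
On the open set $\{h_{Q_b}>h_{P_b}\}$ our ordering gives $h_{R_j}=h_{Q_j}$ for
all $j>b$. So $R_j$ and $Q_j$ have the same faces in these directions, and on
this set the $b$-th measure equals $p_1\cdots p_{b-1}q_{b+1}\cdots q_n\,S_b$.
\end{proof}

Let $\Gamma_b$ and $\Gamma'_a$ denote independent sums of $b$ and of $a$
independent standard exponential random variables, with
$\Gamma_0=\Gamma_0'=0$, and define
\begin{equation}\label{eq:cw}
 c(w) \ := \ \frac1N\sum_{b=0}^N\binom Nb\,
 \EE\big(w_{b-1}\Gamma_b-w_b\Gamma'_{N-b}\big)_+ .
\end{equation}
The following explicit statement is proved in Section~\ref{sec:god}.

\begin{thm}\label{thm:joins}
For all convex bodies $K,L\subset\RR^n$,
\begin{equation}\label{eq:joins}
 \int_{K\cap L}V(R_1(z),\dots,R_n(z))\,dz \ \le \ c(w)\vol(K)\vol(L).
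\end{equation}
Equality holds if $K=L$ is a simplex. If $K=L$, some $p_i$ and some $q_j$ are
positive, and equality holds, then $K$ is a simplex.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:two}]
By Lemma~\ref{lem:triangles} and the linearity and continuity of the mixed
volume, both inequalities follow by integrating~\eqref{eq:joins} with respect
to $\nu_{M_1}\otimes\dots\otimes\nu_{M_n}$. Here $(p_j,q_j)$ are the pairs
$(1-\lambda_j,\lambda_j)$, suitably reordered. The resulting constant is
$\cV(S)$, because~\eqref{eq:joins} is always an equality for $K=L=S$.

Under the extra hypothesis of Theorem~\ref{thm:main}, all $\nu_{M_i}$ are
non-zero, and the product measure is concentrated neither at $(0,\dots,0)$ nor
at $(1,\dots,1)$. As it is a product measure and $n\ge2$, it is not
concentrated on the union of these two points either. So $\cV(K)=\cV(S)$
forces equality in~\eqref{eq:joins} for some other tuple, and $K$ is a
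simplex.
\end{proof}

\section{Decompositions}\label{sec:decomp}

In this section $K$ and $L$ are polytopes whose intersection has non-empty
interior. Let $C_0,C_1,C_2\subset\RR^N$ be the cones generated by
$(K\cap L)\times\{1\}$, $K\times\{1\}$ and $L\times\{1\}$, and let $\eta$ be
the last coordinate on $\RR^N$. Note that
$\int_{C_1}e^{-\eta}=n!\,\vol(K)$, and similarly for the other two cones.

\subsection{The cells}
Consider the surjection
\[
 \pi:C_0\times C_1\times C_2\to C_1\times C_2,\qquad
 \pi(Z,x,y) \ := \ (Z+x,Z+y),
\]
whose fibers are polytopes. Let $\rho(X,Y)$ be the maximum of $\eta(Z)$ on the
fiber over $(X,Y)$. The function $\rho$ is concave and non-negative.

The edges of the fibers are parallel to finitely many lines. Choose a linear
function $\ell(Z,x,y)$ that vanishes on none of these lines, and is so close
to $\eta(Z)$ that the two have the same sign on them wherever $\eta(Z)\ne0$.
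Then $\ell$ has a unique maximizer on each fiber, and this point also
maximizes $\eta(Z)$. We call it \Def{optimal}.

The optimal points form a union of faces of $C_0\times C_1\times C_2$. Indeed,
let $\xi$ be optimal, let $\xi'$ lie in the smallest face containing $\xi$,
and let $\xi''$ lie in the fiber of $\xi'$. For small $\varepsilon>0$ the
point $\xi+\varepsilon(\xi''-\xi')$ is in the fiber of $\xi$, so
$\ell(\xi'')\le\ell(\xi')$.

Since $\pi$ maps this union bijectively onto $C_1\times C_2$, the images
$\pi(E\times F\times G)$ of its faces form a fan with support
$C_1\times C_2$. Each cone of the fan determines its faces
$E\subseteq C_0$, $F\subseteq C_1$, $G\subseteq C_2$. Cones of dimension $2N$
and $2N-1$ are called \Def{cells} and \Def{walls}. The \Def{type} of a cell
or wall is
\[
 (a,b) \ := \ (N-\dim F,\ N-\dim G),
\]
and $m:=a+b$ is its \Def{level}. A cell has $\dim E=m$ and a wall has
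$\dim E=m-1$. For a cell, $1\le m\le N$: if $m=0$ there would be a single
cell, and $\rho$ would vanish identically. From now on $(Z,x,y)$ denotes the
optimal point over $(X,Y)$. It is a continuous function of $(X,Y)$, linear on
each cell.

On a cell we can write $\rho(X,Y)=\psi_1(X)+\psi_2(Y)$ with linear functions
$\psi_1,\psi_2$. By concavity, the right-hand side is at least $\rho$ on all
of $C_1\times C_2$, so $\psi_i\ge0$ on $C_i$. Evaluating at $\pi(Z,0,0)$,
$\pi(0,x,0)$ and $\pi(0,0,y)$ gives
\begin{equation}\label{eq:psi}
 \psi_1+\psi_2=\eta\ \text{ on }E,\qquad \psi_1=0\ \text{ on }F,\qquad
 \psi_2=0\ \text{ on }G .
\end{equation}
On this cell we define, for $Z\neq0$,
\[
 t \ := \ \frac{\psi_2(Z)}{\eta(Z)}\ \in\ [0,1],\qquad\qquad
 \theta \ := \ \frac{e^{-\eta(Z)-\eta(x)-\eta(y)}}{(n!)^2\,\vol(K)\vol(L)} .
\]
The weight $\theta$ is continuous on $C_1\times C_2$, while $t$ may jump
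across walls.

\subsection{The measures}
Define measures $\mu_{a,b}$ on $[0,1]$ by
\[
 \int\varphi\,d\mu_{a,b} \ := \ \sum_{\sigma}\int_\sigma\varphi(t)\,\theta\,
 dX\,dY,
\]
where the sum is over the cells $\sigma$ of type $(a,b)$. We write
$|\mu_{a,b}|$ for the total mass, and set $\mu_{a,b}=0$ if there is no such
cell. By~\eqref{eq:psi}, $\mu_{0,b}$ is concentrated at $t=1$ and $\mu_{a,0}$
at $t=0$.

\begin{lem}\label{lem:count}
For $0\le k\le N$,
\[
 \sum_{a\le N-k,\ b\le k}\binom{N-a-b}{k-b}\,|\mu_{a,b}| \ = \ \binom Nk .
\]
\end{lem}
\begin{proof}
For $p,q>0$, the integral of $e^{-p\eta(X)-q\eta(Y)}$ over $C_1\times C_2$ is
$(pq)^{-N}(n!)^2\vol(K)\vol(L)$. On a cell the exponent is
$-(p+q)\eta(Z)-p\eta(x)-q\eta(y)$. Rescaling $Z$, $x$ and $y$ separately, we
get
\[
 (pq)^{-N}=\sum_{a,b}|\mu_{a,b}|\,(p+q)^{-a-b}p^{a-N}q^{b-N}.
\]
Multiply by $(pq)^N(p+q)^N$ and compare the coefficients of $p^{N-k}q^k$.
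\end{proof}

The cells of level $N$ are those with $E=C_0$. They carry the mixed area
measures. Put $W(u):=h_K(u)+h_L(-u)$, which is positive for $u\ne0$ and equals
$h_{K-z}(u)+h_{z-L}(u)$ for every $z$.

\begin{lem}\label{lem:top}
We have $|\mu_{0,N}|=\vol(K\cap L)/\vol(L)$, and for $1\le b\le n$
\[
 \int\varphi\,d\mu_{N-b,b} \ = \ \frac1{\vol(K)\vol(L)}\int_{K\cap L}\frac1n
 \int_{S^{n-1}}\varphi\Big(\frac{h_{z-L}(u)}{W(u)}\Big)W(u)\,dS_b(u)\,dz .
\]
\end{lem}
\begin{proof}
Every point $(Z,x,0)$ is the only maximizer of $\eta(Z)$ in its fiber. So
$\pi(C_0\times C_1\times\{0\})$ is a cell, and the first claim follows.

Now take a cell of level $N$ with $1\le b\le n$. Then $F$ and $G$ are cones
over faces $F_0\subset K$ and $G_0\subset L$ of dimensions $b-1$ and $n-b$,
and they span complementary subspaces of $\RR^N$. By~\eqref{eq:psi}, the
affine function $\psi_2(\cdot,1)$ has maximum $1$ on $K$, attained on $F_0$,
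and minimum $0$ on $L$, attained on $G_0$. Thus there is a unique
$u\in S^{n-1}$, the \Def{direction} of the cell, with
\begin{equation}\label{eq:dir}
 \psi_1(z,1)=\frac{h_K(u)-\iprod zu}{W(u)},\qquad
 \psi_2(z,1)=\frac{h_L(-u)+\iprod zu}{W(u)} .
\end{equation}

Conversely, fix $u\in S^{n-1}$ and define $\psi_1,\psi_2$ by~\eqref{eq:dir}.
Let $K^u$ be the face of $K$ with outer normal $u$, let $L^u$ be the face of
$L$ with outer normal $-u$, and let $F^u,G^u$ be the cones over them. We claim
that the cones $F-G$, taken over the cells of direction $u$, have disjoint
interiors and cover the interior of $F^u-G^u$. They are clearly contained in
$F^u-G^u$.

For $v\in F-G$, the point $(Y+v,Y)$ belongs to the corresponding cell once $Y$
is deep enough inside $C_0$. So overlapping cones would give overlapping
cells. Next, let $v=x'-y'$ be an interior point of $F^u-G^u$, with
$x'\in F^u$ and $y'\in G^u$, and let $(X,Y)=\pi(Z',x',y')$ with $Z'$ deep
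inside $C_0$. On the fiber over $(X,Y)$,
\[
 \eta(Z) \ = \ \psi_1(X)+\psi_2(Y)-\psi_1(x)-\psi_2(y).
\]
Therefore $\rho(X,Y)=\psi_1(X)+\psi_2(Y)$, and the optimal point has
$x\in F^u$ and $y\in G^u$. In particular $\eta(y)=-\psi_1(v)$ does not depend
on $Z'$, so $Z=Z'+y'-y$ is an interior point of $C_0$. The same holds for all
points near $(X,Y)$. Hence any cell containing $(X,Y)$ has level $N$ and
direction $u$, and the claim follows.

For $\alpha,\beta>0$, intersect these cones with
$\{\psi_2=\alpha,\ \psi_1=-\beta\}$. This dissects $\alpha K^u-\beta L^u$ into
the sets $\alpha F_0-\beta G_0$. Comparing the coefficients of
$\alpha^{b-1}\beta^{n-b}$ in their volumes gives
\begin{equation}\label{eq:mixedcells}
 \sum\vol_{n-1}(F_0-G_0) \ = \ \binom{n-1}{b-1}S_b(\{u\}),
\end{equation}
where the sum is over the cells of direction $u$ and type $(N-b,b)$.

On such a cell use the coordinates $Z$ and $v=x-y$, so that
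$dX\,dY=dZ\,dv$. Passing from $v$ to $\alpha=\psi_2(v)=\eta(x)$,
$\beta=-\psi_1(v)=\eta(y)$ and the component of $v$ in $u^\perp\times\{0\}$
produces the Jacobian factor $W(u)$. Hence
\[
 \int_{F-G}e^{-\eta(x)-\eta(y)}\,dv \ = \ W(u)\,(b-1)!\,(n-b)!\,
 \vol_{n-1}(F_0-G_0).
\]
By~\eqref{eq:mixedcells}, these integrals add up to $(n-1)!\,W(u)S_b(\{u\})$.
Finally,
\[
 \int_{C_0}\varphi(t)e^{-\eta(Z)}\,dZ \ = \ n!\int_{K\cap L}
 \varphi\Big(\frac{h_{z-L}(u)}{W(u)}\Big)dz .
\]
Multiply the last two quantities and sum over $u$.
\end{proof}

\subsection{The flux inequality}
We call $g:[0,1]\to\RR$ \Def{admissible} if it is continuous, non-decreasing,
of class $C^1$ on $(0,1)$, and $t(1-t)g'(t)\to0$ at both endpoints. For such
$g$, the function
\[
 \cD_{a,b}\,g(t) \ := \ \big((a+b)t-b\big)g(t)-t(1-t)g'(t)
\]
extends continuously to $[0,1]$.

\begin{prop}\label{prop:flux}
Let $a,b\ge0$ with $1\le m=a+b\le N$, and let $g$ be admissible. Then
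\[
 \int\cD_{a,b}\,g\,d\mu_{a,b} \ \le \ (m-1)\Big(\int t\,g\,d\mu_{a-1,b}
 -\int(1-t)\,g\,d\mu_{a,b-1}\Big).
\]
\end{prop}
\begin{proof}
On each cell consider the vector field $g(t)\,\theta\cdot(Z,0)$, with values
in $\RR^N\times\RR^N$. We compute in two ways the sum $\Phi$ of its outward
fluxes, over all pairs of a cell and a facet of it which is a wall of type
$(a,b)$.

\emph{Summing over walls.} Suppose that a wall lies in the boundary of
$C_1\times C_2$. If $Y$ is confined to a facet of $C_2$, then $(Z,0)$ is
tangent to the wall. If $X=Z+x$ is confined to a facet of $C_1$, then $Z$ lies
in that facet too, and $(Z,0)$ is again tangent. These walls contribute
nothing.

Any other wall separates two cells $\sigma^-$ and $\sigma^+$. Let $\nu$ be its
unit normal pointing into $\sigma^+$. Since $\rho$ is concave, its linear
pieces satisfy $\rho^--\rho^+=\kappa\iprod{\cdot}{\nu}$ with $\kappa\ge0$. At
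a point of the wall, evaluate this at $(Z,0)$ and use
$\psi_1^\pm(Z)=(1-t^\pm)\eta(Z)$ to get
\[
 (t^+-t^-)\,\eta(Z) \ = \ \kappa\,\iprod{(Z,0)}{\nu}.
\]
The two outward flux densities add up to
$\big(g(t^-)-g(t^+)\big)\,\theta\,\iprod{(Z,0)}{\nu}$, which is non-positive
because $g$ is non-decreasing. Thus $\Phi\le0$.

\emph{Summing over cells.} Take a cell $\sigma=\pi(E\times F\times G)$ of
arbitrary type $(a',b')$ and level $m'$, and let $\bar E,\bar F,\bar G$ be the
linear spans of the three faces. As $\pi$ is an isomorphism from
$\bar E\times\bar F\times\bar G$ onto $\RR^N\times\RR^N$, there is a linear
map $P:\bar E\to\bar E$ with
\[
 (Z,0) \ = \ \pi(PZ,\ Z-PZ,\ -PZ),\qquad Z-PZ\in\bar F,\quad PZ\in\bar G .
\]
By uniqueness, $P$ is a projection onto $\bar E\cap\bar G$. Since
$\bar E+\bar G=\RR^N$, its trace is $m'+(N-b')-N=a'$. From~\eqref{eq:psi} we
get $\psi_2(PZ)=0$ and $\eta(PZ)=\psi_1(Z)=(1-t)\eta(Z)$. In particular, the
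derivative of $t$ in the direction $PZ$ is $-t(1-t)$. Moreover, integration in
polar coordinates on $E$ shows that
$\int_\sigma\eta(Z)\varphi(t)\theta=m'\int_\sigma\varphi(t)\theta$ for bounded
$\varphi$.

Now apply the divergence theorem separately in each of the variables $Z,x,y$.
The outward fluxes through the three parts of $\partial\sigma$ are
\begin{align*}
 \partial E\times F\times G:&\quad
 \int_\sigma\big(a'g-(1-t)\eta(Z)g-t(1-t)g'\big)\theta
 \ = \ \int_\sigma(\cD_{a',b'}\,g)\,\theta,\\
 E\times\partial F\times G:&\quad
 -\int_\sigma\eta(Z-PZ)\,g\,\theta \ = \ -m'\int_\sigma t\,g\,\theta,\\
 E\times F\times\partial G:&\quad
 \int_\sigma\eta(PZ)\,g\,\theta \ = \ m'\int_\sigma(1-t)\,g\,\theta .
\end{align*}
The theorem applies because, on the relative interior of $E$, either $t$ is
constant or $0<t<1$. So the field is $C^1$ inside the cell and continuous up
to its boundary, and both the field and its divergence decay exponentially.

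The walls in these three parts have types $(a',b')$, $(a'+1,b')$ and
$(a',b'+1)$, respectively. Collecting those of type $(a,b)$ yields
\[
 \Phi \ = \ \int\cD_{a,b}\,g\,d\mu_{a,b}-(m-1)\int t\,g\,d\mu_{a-1,b}
 +(m-1)\int(1-t)\,g\,d\mu_{a,b-1}. \qedhere
\]
\end{proof}

\section{Proof of the Godbersen-type inequality}\label{sec:god}

\subsection{Test functions}
For $a,b\ge1$ let $B_{a,b}:=\Gamma_b/(\Gamma_b+\Gamma'_a)$. This variable is
independent of $\Gamma_b+\Gamma_a'$ and has a density $f$ proportional to
$t^{b-1}(1-t)^{a-1}$. Up to sign, $\cD_{a,b}$ is the Stein operator of this
distribution~\cite{GR}. We need the following monotonicity properties of the
solutions of the Stein equation.

\begin{lem}\label{lem:stein}
For $a,b\ge1$ and $\lambda\in[0,1]$ there are admissible functions
$g^\lambda_{a,b}:[0,1]\to[0,1]$ such that
\begin{equation}\label{eq:stein}
 \cD_{a,b}\,g^\lambda_{a,b}(t) \ = \ (a+b)\big((t-\lambda)_+
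 -\EE(B_{a,b}-\lambda)_+\big),
\end{equation}
and $g^\lambda_{a,b}\le g^{\lambda'}_{a-1,b+1}$ whenever $a\ge2$ and
$\lambda'\le\lambda$.
\end{lem}
\begin{proof}
Write $B=B_{a,b}$, $m=a+b$, and let $H$ be the distribution function of $B$.
For $0<s,t<1$ put
\[
 k(s,t) \ := \ {\rm Cov}(1_{B>s},1_{B>t})
 \ = \ H(\min\{s,t\})\,\big(1-H(\max\{s,t\})\big),
\]
and define
\[
 g^\lambda_{a,b}(t) \ := \ \int_\lambda^1k(s,t)\,ds\ \Big/\int_0^1k(s,t)\,ds .
\]
The numerator equals
$\int_t^1\big((r-\lambda)_+-\EE(B-\lambda)_+\big)f(r)\,dr$. For $\lambda=0$
this shows that the denominator is $t(1-t)f(t)/m$. Since
$\big(t(1-t)fg\big)'=-f\,\cD_{a,b}\,g$ for every $C^1$ function $g$, we
obtain~\eqref{eq:stein} on $(0,1)$.

The quotient lies in $[0,1]$ and is non-increasing in $\lambda$. It does not
decrease if $k(\cdot,t)$ is multiplied by a positive non-decreasing function
of $s$. We use this twice.

First, for $t<t'$ the continuous function $k(s,t')/k(s,t)$ is constant for
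$s\le t$ and for $s\ge t'$, and is proportional to $H(s)/(1-H(s))$ in between.
So $g^\lambda_{a,b}$ is non-decreasing, and extends continuously to $[0,1]$.
By~\eqref{eq:stein}, $t(1-t)(g^\lambda_{a,b})'$ has limits at the endpoints,
and they must vanish because $g^\lambda_{a,b}$ is bounded. This proves
admissibility.

Second, let $\tilde f,\tilde H,\tilde k$ correspond to $(a-1,b+1)$. The ratio
$\tilde f/f$ is increasing, and so are its weighted averages $\tilde H/H$ over
$[0,s]$ and $(1-\tilde H)/(1-H)$ over $[s,1]$. Hence
$\tilde k(s,t)/k(s,t)$ is non-decreasing in $s$, and
$g^\lambda_{a,b}\le g^\lambda_{a-1,b+1}\le g^{\lambda'}_{a-1,b+1}$.
\end{proof}

\subsection{Descending the levels}
Let $K,L$ be as in Section~\ref{sec:decomp} and $w$ as in
Section~\ref{sec:sums}. Define sequences $w^{(m)}$ by
\[
 w^{(N)}:=w,\qquad w^{(m-1)}_b \ := \ w^{(m)}_b+w^{(m)}_{b+1}.
\]
All of them are log-concave, since convolution preserves log-concavity. For
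$a,b\ge0$ and $m=a+b\le N$ set
\[
 \Psi_{a,b}(t):=\big(w^{(m)}_{b-1}t-w^{(m)}_b(1-t)\big)_+,\qquad
 \omega_{a,b}:=\EE\big(w^{(m)}_{b-1}\Gamma_b-w^{(m)}_b\Gamma'_a\big)_+,
\]
and
\[
 T_m \ := \ \sum_{a+b=m}\int\Psi_{a,b}\,d\mu_{a,b}.
\]
By Lemmas~\ref{lem:telescope} and~\ref{lem:top},
\begin{equation}\label{eq:TN}
 T_N \ = \ \frac1{\vol(K)\vol(L)}\int_{K\cap L}V(R_1(z),\dots,R_n(z))\,dz .
\end{equation}

\begin{lem}\label{lem:descent}
For $1\le m\le N$,
\[
 mT_m \ \le \ (m-1)T_{m-1}+\sum_{a+b=m}\omega_{a,b}\,|\mu_{a,b}| .
\]
\end{lem}
\begin{proof}
Write $v=w^{(m)}$ and $s_b=v_{b-1}+v_b=w^{(m-1)}_{b-1}$. If $s_b>0$, put
$\lambda_b=v_b/s_b$, so that $\Psi_{m-b,b}=s_b(t-\lambda_b)_+$. If $s_b=0$,
choose $\lambda_b\in[0,1]$ arbitrarily. Let
\[
 g_0:=0,\qquad g_m:=1,\qquad g_b:=g^{\lambda_b}_{m-b,b}\quad(0<b<m).
\]
For $a+b=m$ we then have
\[
 m\Psi_{a,b}-\omega_{a,b} \ = \ s_b\,\cD_{a,b}\,g_b
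 \qquad\text{on the support of }\mu_{a,b}.
\]
For $a,b\ge1$ this is~\eqref{eq:stein}, since
$\omega_{a,b}=m\,\EE\Psi_{a,b}(B_{a,b})$. For $b=0$ we have $t=0$, for $a=0$
we have $t=1$, and in these cases both sides vanish. Integrating, applying
Proposition~\ref{prop:flux} and summing over $b$, we get
\[
 mT_m-\sum_{a+b=m}\omega_{a,b}|\mu_{a,b}| \ \le \ (m-1)\sum_{b=0}^{m-1}
 \int\big(s_b\,t\,g_b-s_{b+1}(1-t)\,g_{b+1}\big)\,d\mu_{m-1-b,b}.
\]
It remains to see that the integrand is at most
$\big(s_bt-s_{b+1}(1-t)\big)_+=\Psi_{m-1-b,b}(t)$. As all $g_b$ take values in
$[0,1]$, this is clear if $s_b=0$ or $s_{b+1}=0$. Otherwise
$v_{b-1}v_{b+1}\le v_b^2$ means that $\lambda_{b+1}\le\lambda_b$. Then
$g_b\le g_{b+1}$ by Lemma~\ref{lem:stein} (trivially so if $b=0$ or $b=m-1$),
and the integrand is at most $g_b\cdot\big(s_bt-s_{b+1}(1-t)\big)$.
\end{proof}

\begin{lem}\label{lem:sub}
For $a+b\le n$ we have
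\[
 \delta_{a,b} \ := \ \omega_{a+1,b}+\omega_{a,b+1}-\omega_{a,b} \ \ge \ 0 .
\]
If $a+b=n$ and $w_b>0$, then $\delta_{a,b}>0$.
\end{lem}
\begin{proof}
Let $v=w^{(a+b+1)}$, let $\xi$ be a further independent standard exponential
variable, and put
\[
 U_1 \ = \ v_{b-1}\Gamma_b-v_b(\Gamma'_a+\xi),\qquad
 U_2 \ = \ v_b(\Gamma_b+\xi)-v_{b+1}\Gamma'_a .
\]
The variable $\xi$ cancels in $U_1+U_2$, and
$\delta_{a,b}=\EE\big((U_1)_++(U_2)_+-(U_1+U_2)_+\big)\ge0$. If $v_b>0$, then
$U_1<0<U_2$ for large $\xi$, so the expectation is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joins}]
We may assume that $K\cap L$ has non-empty interior. Suppose first that $K$
and $L$ are polytopes. Define
\[
 \widehat\omega_{a,b} \ := \ \sum_k\binom{N-a-b}{k-b}\,\omega_{N-k,k},\qquad
 \Delta_{a,b} \ := \ \widehat\omega_{a,b}-\omega_{a,b}.
\]
Then $\Delta$ vanishes at level $N$, and
$\Delta_{a,b}=\delta_{a,b}+\Delta_{a+1,b}+\Delta_{a,b+1}$ at lower levels. So
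$\Delta\ge0$ by Lemma~\ref{lem:sub}. Lemma~\ref{lem:count} gives
$\sum_{a,b}\widehat\omega_{a,b}|\mu_{a,b}|=Nc(w)$. Adding the inequalities of
Lemma~\ref{lem:descent} for $m=1,\dots,N$, we conclude that
\begin{equation}\label{eq:final}
 NT_N \ \le \ \sum_{a,b}\omega_{a,b}|\mu_{a,b}|
 \ = \ Nc(w)-\sum_{a,b}\Delta_{a,b}|\mu_{a,b}| \ \le \ Nc(w).
\end{equation}
By~\eqref{eq:TN} this is~\eqref{eq:joins}. For general $K$ and $L$,
approximate from the inside by polytopes and use dominated convergence.

If $K=L$ is a simplex, a linear map turns all three cones into $\RR_+^N$ and
$\eta$ into the sum of the coordinates. The optimal $Z$ is then the
coordinatewise minimum of $X$ and $Y$. There is one cell for each subset
$J=\{i:X_i>Y_i\}$ of $\{1,\dots,N\}$. It has type $(N-|J|,|J|)$ and mass $1$,
and on it $t=\sum_{i\in J}Z_i/\sum_iZ_i$. Thus $\mu_{N-b,b}$ is $\binom Nb$
times the law of $\Gamma_b/(\Gamma_b+\Gamma'_{N-b})$, and $T_N=c(w)$.

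Finally, suppose that $K=L$, that some $p_i$ and some $q_j$ are positive, and
that equality holds in~\eqref{eq:joins}. Write
$V_k=V(K[k],-K[n-k])/\vol(K)$. We show that $V_k=\binom nk$ for some $0<k<n$.
By~\cite{FPS,FKMW}, this implies that $K$ is a simplex.

If $w$ is supported on a single index $k$, then $0<k<n$,
and~\eqref{eq:joins} is a positive multiple of $V_k\le\binom nk$. So we are
done in this case. Otherwise $w_{k-1},w_k>0$ for some $1\le k\le n$. By
Lemma~\ref{lem:sub},
\[
 \delta \ := \ \min\{\delta_{n-k,k},\ \delta_{n-k+1,k-1}\} \ > \ 0 ,
\]
and this number depends only on $w$ and $k$. The recursion for $\Delta$ shows
that $\Delta_{a,b}\ge\delta$ whenever $a\le N-k$, $b\le k$ and $a+b<N$. For a
polytope, Lemma~\ref{lem:top} gives $|\mu_{N-k,k}|=V_{k-1}+V_k$. So
\eqref{eq:final} and Lemma~\ref{lem:count} yield
\[
 c(w)-T_N \ \ge \ \frac{\delta}{N2^N}\Big(\binom Nk-V_{k-1}-V_k\Big).
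\]
With $T_N$ given by~\eqref{eq:TN}, this extends to all convex bodies by
approximation. Since $V_j\le\binom nj$ for all $j$, equality
in~\eqref{eq:joins} forces $V_{k-1}=\binom n{k-1}$ and $V_k=\binom nk$. As
$n\ge2$, one of the indices $k-1,k$ lies strictly between $0$ and $n$.
\end{proof}

\section{Near the F\'ary--R\'edei conjecture}\label{sec:FR}

Fix $0<\lambda<1$ and put $p=1-\lambda$, $q=\lambda$. Let
$\varepsilon_1,\dots,\varepsilon_N,\xi_1,\dots,\xi_N$ be independent, where
$\varepsilon_i$ equals $q$ with probability $p$ and $-p$ with probability $q$,
and $\xi_i$ is standard exponential. Note that $\EE\varepsilon_i=0$.

\begin{cor}\label{cor:unbalanced}
Every convex body $K\subset\RR^n$ satisfies
\[
 \frac1{\vol(K)^2}\int_K\vol\big(p(K-z)\vee q(z-K)\big)\,dz \ \le \
 c_n(\lambda):=\frac{\EE\big|\sum_{i=1}^N\varepsilon_i\xi_i\big|}{2Npq},
\]
with equality if and only if $K$ is a simplex.
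\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:joins} with $(p_j,q_j)=(p,q)$ for all $j$. Then
$w_b=p^bq^{n-b}$ for $0\le b\le n$, and~\eqref{eq:cw} becomes
\[
 c(w) \ = \ \frac1{Npq}\sum_{b=0}^N\binom Nbp^bq^{N-b}\,
 \EE\big(q\Gamma_b-p\Gamma'_{N-b}\big)_+
 \ = \ \frac1{Npq}\,\EE\Big(\sum_i\varepsilon_i\xi_i\Big)_+ .
\]
The last sum has mean zero, so its positive part has half the expectation of
its absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
For $\lambda=1/2$, the variable $2\varepsilon_i\xi_i$ is distributed as the
difference of two independent standard exponentials. Hence
$2\sum_i\varepsilon_i\xi_i$ has the law of
$\Gamma_N-\Gamma_N'=(\Gamma_N+\Gamma'_N)(2B_{N,N}-1)$. With
$\beta_m:=4^{-m}\binom{2m}m$,
\[
 \EE|2B_{N,N}-1| \ = \ \frac{2\,(2N-1)!}{((N-1)!)^2}\int_{1/2}^1(2t-1)
 \big(t(1-t)\big)^{N-1}dt \ = \ \beta_N .
\]
Thus $c_n(1/2)=2\beta_N$. Since $K\vee(2z-K)$ is a translate of
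$2\big(\frac12(K-z)\vee\frac12(z-K)\big)$ and
$2^{N}\beta_N=2^{-n}\binom{2n+1}n$, the theorem follows from
Corollary~\ref{cor:unbalanced}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
The function $z\mapsto\vol\big(p(K-z)\vee q(z-K)\big)$ is convex on $K$. This
goes back to~\cite{FR}, and is also visible in Lemma~\ref{lem:telescope}. As
the centroid of $K$ is the origin, Jensen's inequality and
Corollary~\ref{cor:unbalanced} give
\begin{equation}\label{eq:jensen}
 \vol(pK\vee-qK) \ \le \ c_n(\lambda)\vol(K).
\end{equation}
It remains to compare $c_n(\lambda)$ with $d_n(\lambda)$.

Let $\lambda=1/2$ and $m=\lceil n/2\rceil$. Then $d_n(1/2)=\beta_m$, so the
ratio is $2\beta_{n+1}/\beta_m\le2\beta_{2m}/\beta_m$. When $m$ increases by
one, $\beta_{2m}/\beta_m$ is multiplied by $(4m+1)(4m+3)/(4m+2)^2<1$. The
ratio is therefore at most $2\beta_2/\beta_1=3/2$.

For general $\lambda$, the numbers $r_b=\binom nbp^bq^{n-b}$ form a unimodal
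sequence, and
\[
 \binom Nbp^bq^{N-b}(b-Np) \ = \ Npq\,(r_{b-1}-r_b).
\]
Summing positive parts gives de Moivre's formula
$\EE|\sum_i\varepsilon_i|=2Npq\,d_n(\lambda)$. Consequently
\begin{equation}\label{eq:ratio}
 \frac{c_n(\lambda)}{d_n(\lambda)} \ = \
 \frac{\EE\big|\sum_i\varepsilon_i\xi_i\big|}{\EE\big|\sum_i\varepsilon_i\big|}.
\end{equation}
The sums in the numerator and denominator have variances $2Npq$ and $Npq$. So
the numerator is at most $\sqrt{2Npq}$. The sum in the denominator is a
centered binomial variable, and Berend and Kontorovich~\cite{BK} proved that
its mean absolute value is at least $\sqrt{Npq/2}$ for $1/N\le p\le1-1/N$. In
this range the ratio~\eqref{eq:ratio} is at most $2$.

If $0\le\lambda<1/N$, the classical inclusion $-K\subseteq nK$ gives
$pK\vee-qK=pK$, whose volume is $p^n\vol(K)\le d_n(\lambda)\vol(K)$. The case
$\lambda>1-1/N$ is symmetric.

Finally, if $Npq\to\infty$, both sums satisfy Lyapunov's condition. After
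division by their standard deviations they converge to a standard Gaussian and
are bounded in $L^2$, so their first absolute moments converge as well. Hence
\eqref{eq:ratio} tends to $\sqrt2$.
\end{proof}

\begin{rem}\label{rem:gap}\rm
By~\eqref{eq:ratio}, the constant in Conjecture~\ref{conj} is obtained from
ours by replacing each $\xi_i$ with its mean. For a simplex,
Corollary~\ref{cor:unbalanced} is an equality, and the whole loss occurs in
the use of Jensen's inequality in~\eqref{eq:jensen}. So the factor $\sqrt2$
cannot be removed by a better estimate of the uniform average.
Proposition~\ref{prop:flux} does not apply to a fixed center, because the sign
of the flux through a wall comes from evaluating $t$ and the vector field at
the same point $Z$. The sharp constant in Conjecture~\ref{conj} remains open.
\end{rem}

\end{document}
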